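\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\nsup}[1]{\|#1\|_\infty}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Safe adaptive importance sampling: a self-bounding proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the limit theorems of Delyon and Portier for
\textit{safe adaptive importance sampling}, where each particle is drawn from a
mixture of a weighted kernel estimate and a fixed heavy-tailed density. These
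theorems assert that (i) the kernel estimate converges uniformly to the target at
the rate known for independent data, and (ii) the integral estimates are
asymptotically normal with the variance of exact sampling, even if the particles
are subsampled. The proof follows one random integer $m_n$, which controls the
importance weights and is bounded because
$m_{n+1}\le\max(m_n,Cm_n^{1-\eta})$. It needs no preliminary convergence rate,
no covering of the space and no separate study of the tails. It also allows a
faster decay of the mixture weight, as well as targets with polynomial tails.
\end{abstract}

\section{Introduction}

Importance sampling estimates integrals against a \textit{target} density $f$ by
drawing particles from another density and reweighting them. In
\textit{adaptive importance sampling}, the sampling densities $(q_k)_{k\ge0}$,
which form the \textit{policy}, are learned from the particles already drawn.
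The analysis then faces a circle: the policy is accurate if the past weights were
moderate, and the weights are moderate if the policy is accurate.

Parametric policies were studied with martingale methods by \cite{oh}, and later
by \cite{dp18}. Policies built from kernel estimates go back to \cite{west} and
\cite{zhang}, and the protection of the weights by a defensive mixture to
\cite{hesterberg} and \cite{owen}. \textit{Safe adaptive importance sampling}
(SAIS), due to \cite{dp21}, hereafter DP, combines the last two ideas and lets the
share of the defensive component vanish. The main results of DP are an almost sure
uniform rate on $\R^d$ for the kernel estimate, a central limit theorem with the
variance of sampling from $f$, and the same central limit theorem for a
subsampling variant. They are Theorems 7, 8 and 9 of the arXiv version, whose
numbering we use.

Later work has dealt with related algorithms. \cite{korba} prove uniform
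consistency when the weights are tempered. For a recursive scheme, \cite{bianchi}
obtain convergence on compact sets and a central limit theorem for compactly
supported integrands. \cite{aeckerle} give finite-sample bounds when the proposal
is learned once, from an auxiliary sample. We know of no proof of the three
theorems of DP other than the original one.

That proof breaks the circle in two passes. A suboptimal rate is first derived
from a worst-case bound on the weights. This rate improves the bound on the
weights, and the argument is then run again. Each pass applies the inequality of
\cite{freedman} on a grid in a growing ball, and the outside of the ball has its
own treatment.

Here the circle itself is the proof. Let $m_n$ be the least positive integer that
bounds $f^2/(q_kq_0)$ for all $k<n$, where $q_0$ is the safe density. The error of
the kernel estimate is at most of order $\sqrt{m_n}$ times the desired rate, and
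an error of that size gives
\begin{align*}
m_{n+1}\le\max\big(m_n,\,Cm_n^{1-\eta}\big)
\end{align*}
for some $\eta>0$. Hence $m_n$ is bounded, and the three theorems follow together.

The second simplification concerns suprema over $\R^d$. To bound a Lipschitz
martingale field $Z$, we estimate the expectation of $\int(\cosh Z-1)$. This
adapts the method of \cite{salem} for random trigonometric polynomials; see also
\citet[Chapter 6]{kahane}. Subtracting $1$ makes the integral finite on the whole
space, so that both the grid and the ball disappear. Apart from elementary
probability, the only result we quote is the classical martingale central limit
theorem.

Section \ref{sec:algo} recalls the algorithms. Section \ref{sec:main} states two
lemmas and the theorems that follow from them, and Section \ref{sec:comments}
compares with DP. The remaining proofs are in Section \ref{sec:proofs}, and the
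maximal inequality they use is proved in Section \ref{sec:max}.

\section{The algorithms}\label{sec:algo}

\subsection{Background}

Let $f$ be a probability density on $\R^d$ and $(\F_k)_{k\ge0}$ a filtration. For
$k\ge1$, the particle $X_k$ is $\F_k$-measurable and has conditional density
$q_{k-1}$ given $\F_{k-1}$. The density $q_0$ is nonrandom. With the convention
$0/0=0$, set
\begin{align*}
W_k=\frac{f(X_k)}{q_{k-1}(X_k)},\qquad S_n=\frac1n\sum_{k=1}^nW_k,\qquad
W_{n,k}=\frac{W_k}{nS_n},\qquad \mathbb P_n=\sum_{k=1}^nW_{n,k}\delta_{X_k}.
\end{align*}
If $S_n=0$, take instead $W_{n,k}=1/n$; this choice plays no role. The algorithms
use only the $W_{n,k}$, so they can be run when $f$ is known up to a constant.

Let $K$ be a probability density and $K_h=h^{-d}K(\cdot/h)$. Given nonrandom
bandwidths $h_n>0$, the kernel estimate of $f$ is
\begin{align*}
f_n(x)=(K_{h_n}*\mathbb P_n)(x)=\sum_{k=1}^nW_{n,k}K_{h_n}(x-X_k).
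\end{align*}

\subsection{Standard and subsampling SAIS}

Let $(\lambda_n)_{n\ge1}$ be a nonrandom, nonincreasing sequence in $(0,1]$. Both
algorithms use the policy
\begin{align}\label{eq:policy}
q_n=(1-\lambda_n)f_n^\circ+\lambda_nq_0,\qquad n\ge1.
\end{align}
\textit{Standard SAIS} takes $f_n^\circ=f_n$. \textit{Subsampling SAIS} depends on
nonrandom integers $1\le\ell_n\le n$. Conditionally on $\F_{n-1}$ and $X_n$, it
draws $X^*_{n,1},\dots,X^*_{n,\ell_n}$ independently from $\mathbb P_n$, and takes
\begin{align*}
f_n^\circ(x)=\frac1{\ell_n}\sum_{i=1}^{\ell_n}K_{h_n}(x-X^*_{n,i}).
\end{align*}
These draws are included in $\F_n$. The two algorithms are treated together below.

\section{Limit theorems for SAIS}\label{sec:main}

\subsection{Assumptions}

We write $\nsup{\cdot}$ for the supremum norm on $\R^d$, $\leadsto$ for
convergence in distribution, and $u_n\ll v_n$ when $u_n/v_n\to0$. Put
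\begin{align*}
a_n=\sqrt{\frac{\log n}{nh_n^d}},\qquad b_n=\sqrt{\frac{\log n}{\ell_nh_n^d}},
\qquad r_n=b_n+h_n^2,
\end{align*}
where $\ell_n=n$ for standard SAIS. In both cases $a_n\le b_n$.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:f} The density $f$ is of class $C^2$ and its second derivatives are
bounded.
\item\label{A:q} The density $q_0$ is bounded, and $f^\eta\le cq_0$ for some
$\eta\in(0,1)$ and $c>0$.
\item\label{A:K} The density $K$ is bounded and Lipschitz, with mean zero and a
finite second moment.
\item\label{A:seq} $\lambda_n\to0$ and $r_n^{2(1-\eta)}=O(\lambda_n)$, with $\eta$
as in \ref{A:q}.
\end{enumerate}
These conditions are implied by those of DP (Corollary \ref{cor:dp}). By
\ref{A:q}, $f$ is bounded. We may therefore enlarge $c$ so that, in addition,
$c\ge2$ and $f\le cq_0$.

\subsection{Preliminary results on the weights}

For $n\ge1$, define
\begin{align*}
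m_n=\min\big\{m\in\{1,2,\dots\}\,:\ f^2\le m\,q_kq_0\ \text{ on $\R^d$ for all }
0\le k<n\big\}.
\end{align*}
This sequence is nondecreasing. Each $m_n$ is $\F_{n-1}$-measurable, because
$f^2\le mq_kq_0$ is a closed condition on the finitely many weights and centers
that define $f_k^\circ$. For $1\le i\le n$ we have $q_{i-1}\ge\lambda_nq_0$, and so
\begin{align}\label{eq:m}
m_n\le1+\frac{c^2}{\lambda_n},\qquad
\frac{f^2}{q_{i-1}}\le m_i\,q_0,\qquad
\Big(\frac{f}{q_{i-1}}\Big)^2\le\frac{m_i}{\lambda_n}.
\end{align}
Thus $m_i$ controls both the conditional variance and the size of $W_i$. The next
two lemmas are the two halves of the circle described in the introduction. They
are proved in Sections \ref{sec:p1} and \ref{sec:p2}.

\begin{lemma}[the error bounds the weights]\label{lem:weights}
Under \ref{A:q}, for every $n\ge1$, with $\delta_n=\nsup{f_n^\circ-f}$,
\begin{align*}
f^2\le c^2\max\Big(1,\frac{(2\delta_n)^{2(1-\eta)}}{\lambda_n}\Big)\,q_nq_0 .
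\end{align*}
\end{lemma}

\begin{lemma}[the weights bound the error]\label{lem:error}
Under \ref{A:f}--\ref{A:seq}, almost surely, $S_n\to1$,
\begin{align*}
\nsup{f_n-f}=O\big(a_n\sqrt{m_n}+h_n^2\big)\qquad\text{and}\qquad
\nsup{f_n^\circ-f}=O\big(r_n\sqrt{m_n}\big).
\end{align*}
\end{lemma}

\subsection{Main results}

Assume \ref{A:f}--\ref{A:seq}. By Lemma \ref{lem:error} and \ref{A:seq},
$\delta_n^{2(1-\eta)}/\lambda_n=O(m_n^{1-\eta})$ almost surely. Lemma
\ref{lem:weights} then provides almost surely finite $C$ and $n_0$ such that
\begin{align}\label{eq:rec}
m_{n+1}\le\max\big(m_n,\,Cm_n^{1-\eta}\big),\qquad n\ge n_0.
\end{align}
The number $M=\max(m_{n_0},C^{1/\eta})$ satisfies $CM^{1-\eta}\le M$. By
induction, $m_n\le M$ for all $n\ge n_0$, so that
\begin{align}\label{eq:bounded}
m_\infty:=\sup_{n\ge1}m_n<\infty\qquad\text{a.s.}
\end{align}
Inserting \eqref{eq:bounded} in Lemma \ref{lem:error}, and using
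\eqref{eq:policy}, proves the first theorem.

\begin{theorem}[uniform rate]\label{th:rate}
Under \ref{A:f}--\ref{A:seq}, for standard and for subsampling SAIS, almost surely,
\begin{align*}
\nsup{f_n-f}=O(a_n+h_n^2)\qquad\text{and}\qquad\nsup{q_n-f}=O(r_n+\lambda_n).
\end{align*}
\end{theorem}

The second theorem follows from the first one and \eqref{eq:bounded} by dominated
convergence, as shown in Section \ref{sec:p3}.

\begin{theorem}[central limit theorem]\label{th:clt}
Under \ref{A:f}--\ref{A:seq}, for standard and for subsampling SAIS, and for every
measurable $g:\R^d\to\R$ with $\int g^2q_0<\infty$,
\begin{align*}
\sqrt n\,\Big(\sum_{k=1}^nW_{n,k}\,g(X_k)-\int gf\Big)\leadsto
\mathcal N\Big(0,\ \int g^2f-\Big(\int gf\Big)^2\Big).
\end{align*}
\end{theorem}

The hypotheses (H1)--(H3) of DP consist of \ref{A:f}, \ref{A:K}, condition
\ref{A:q} for \textit{every} $\eta\in(0,1]$, and a polynomial decay of $q_0$ and of
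$K$. Their theorems are therefore special cases of the above.

\begin{corollary}[Theorems 7, 8 and 9 of DP]\label{cor:dp}
Assume {\rm(H1)--(H3)} and that, for some $\epsilon>0$,
\begin{align*}
a_n+h_n^4&\ll\lambda_n^{1+\epsilon}\ll1&&\text{for standard SAIS,}\\
a_n^2n/\ell_n+a_n+h_n^4&\ll\lambda_n^{1+\epsilon}\ll1&&\text{for subsampling SAIS.}
\end{align*}
Then the conclusions of Theorems \ref{th:rate} and \ref{th:clt} hold.
\end{corollary}

\begin{proof}
We have $b_n^2=a_n^2n/\ell_n$, and for standard SAIS this is $a_n^2\le a_n$ when
$n$ is large. In both cases $r_n^2\le2(b_n^2+h_n^4)\ll\lambda_n^{1+\epsilon}$,
which gives \ref{A:seq} with $\eta=\epsilon/(1+\epsilon)$.
\end{proof}

\section{Comments}\label{sec:comments}

\paragraph{Ideas taken from earlier work}
The ratio $f^2/(q_kq_0)$, and the distinction between points where $f$ is larger
or smaller than twice the error, come from Lemma 13 of DP. Once
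\eqref{eq:bounded} is known, Section \ref{sec:p3} is their verification of the
martingale central limit theorem, shortened by centering $g$. The bias bound is
standard, and so is the union bound over the possible values of a random variance.
Lemma \ref{lem:max} is a version, for martingales and on a space of infinite
volume, of the argument of \cite{salem}.

\paragraph{Steps that are no longer needed}
DP bound $f^2/(q_kq_0)$ by means of a rate proved beforehand (their Lemmas 4 and
10). The recursion \eqref{eq:rec} removes this first pass. Lemma \ref{lem:max}
replaces their Bernstein inequalities and covering argument (Theorems 17--19 and
Corollary 20). Since it holds on all of $\R^d$, it also removes the analysis far
from the origin (Lemma 12 and the second half of the proof of Theorem 16).
Finally, we center the kernel before weighting it, so that no rate is needed for
the normalization $S_n$.

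\paragraph{Range of the mixture weights}
Under (H1)--(H3), the proof of Corollary \ref{cor:dp} shows that
$a_n^2+h_n^4\ll\lambda_n^{1+\epsilon}\ll1$ is enough for standard SAIS. For
$h_n\propto n^{-1/(4+d)}$ and $\lambda_n\propto n^{-\beta}$, this allows
$0<\beta<4/(4+d)$, where the condition of DP requires $0<\beta<2/(4+d)$.

\paragraph{Tails of the target}
Hypothesis (H2) forces $f$ to decay faster than any power of $\|x\|$. Condition
\ref{A:q} does not. If $f(x)=O((1+\|x\|)^{-s})$ and
$q_0(x)\propto(1+\|x\|)^{-s_0}$ with $d<s_0<s$, it holds with $\eta=s_0/s$.

\section{Proofs}\label{sec:proofs}

Since $q_{i-1}>0$ wherever $f>0$, we have, for $\varphi$ nonnegative or such that
the right-hand side converges absolutely,
\begin{align}\label{eq:is}
\E[W_i\varphi(X_i)\mid\F_{i-1}]=\int\varphi f,\qquad
\E[W_i^2\varphi(X_i)\mid\F_{i-1}]=\int\varphi\,\frac{f^2}{q_{i-1}} .
\end{align}
Under \ref{A:seq}, $r_n\to0$, so $a_n$, $b_n$ and $h_n$ tend to $0$. For large $n$
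this gives $h_n^{-1}\le h_n^{-d}\le n$ and $1/n\le a_n^2\le r_n^2$. Using
\ref{A:seq} again, we obtain
\begin{align}\label{eq:seq}
h_n^{-1}=O(n),\qquad a_n^2/\lambda_n=O(r_n^{2\eta})\to0,\qquad
\lambda_n^{-1}=O(n^{1-\eta}).
\end{align}

\subsection{Proof of Lemma \ref{lem:weights}}\label{sec:p1}

At a point where $f\ge2\delta_n$, we have $f_n^\circ\ge f/2\ge f/c$ and
$q_0\ge f/c$. Hence $q_n\ge f/c$ and $f^2\le c^2q_nq_0$. At any other point,
\begin{align*}
f^2=f^{2(1-\eta)}f^{2\eta}\le(2\delta_n)^{2(1-\eta)}c^2q_0^2,
\end{align*}
and we conclude with $q_0\le q_n/\lambda_n$.\qed

\subsection{Proof of Lemma \ref{lem:error}}\label{sec:p2}

\paragraph{Normalization and bias}
By \eqref{eq:m}, \eqref{eq:is} and \eqref{eq:seq},
$\E W_i^2\le\E m_i=O(i^{1-\eta})$. The martingale $\sum_{i\le n}(W_i-1)/i$ is thus
bounded in $L^2$ and converges almost surely. Kronecker's lemma gives $S_n\to1$
almost surely. Write $h=h_n$. By \ref{A:f} and \ref{A:K}, uniformly in $x$,
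\begin{align}\label{eq:bias}
(K_h*f)(x)-f(x)=\int\big\{f(x-hu)-f(x)+h\langle u,\nabla f(x)\rangle\big\}
K(u)\,\diff u=O(h^2).
\end{align}

\paragraph{The estimate $f_n$}
Let $U=\nsup K$ and let $L$ be the Lipschitz constant of $K$. For a probability
measure (or density) $\mu$, define the centered kernel
\begin{align*}
\kappa_\mu(x,y)=h^d\big\{K_h(x-y)-(K_h*\mu)(x)\big\}.
\end{align*}
Then $\int\kappa_\mu(x,y)\mu(\diff y)=0$, $|\kappa_\mu|\le U$, and
$\kappa_\mu(\cdot,y)$ is $(2L/h)$-Lipschitz. From $\kappa_\mu^2\le U|\kappa_\mu|$
we get, for every probability measure $\nu$,
\begin{align}\label{eq:kappa}
\int\kappa_\mu(x,y)^2\,\nu(\diff y)\le Uh^d\,\big(K_h*(\mu+\nu)\big)(x).
\end{align}

Fix integers $1\le m\le n$ and consider the martingale differences
\begin{align*}
D_i(x)=\frac{a_n}{\sqrt m}\,\ind_{\{m_i\le m\}}\,W_i\,\kappa_f(x,X_i),
\qquad i=1,\dots,n.
\end{align*}
By \eqref{eq:m}, the factor in front of $\kappa_f$ is at most
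$a_n\lambda_n^{-1/2}$. By \eqref{eq:seq}, it follows that $|D_i|\le1$ and that
$D_i$ is $n$-Lipschitz, as soon as $n$ exceeds a nonrandom threshold independent
of $m$. By \eqref{eq:m}, \eqref{eq:is} and \eqref{eq:kappa},
\begin{align*}
\E[D_i(x)^2\mid\F_{i-1}]\le a_n^2\int\kappa_f(x,y)^2q_0(y)\,\diff y
\le\frac{\log n}{n}\,\rho(x),\qquad\rho=U\,K_h*(f+q_0).
\end{align*}
Here $\nsup\rho\le U\nsup{f+q_0}$ and $\int\rho=2U$. Lemma \ref{lem:max}, with
$N=n$, gives a constant $B$ independent of $m$ and $n$ such that
$\nsup{\sum_iD_i}\le B\log n$ outside an event of probability at most $n^{-3}$.
Since $\sum_nn\cdot n^{-3}<\infty$, almost surely this bound holds for all large
$n$ and all $m\le n$ simultaneously.

By \eqref{eq:m} and \eqref{eq:seq}, $m_n\le n$ for large $n$, so we may choose
$m=m_n$. All the indicators then equal $1$ and, as $nh^da_n=\log(n)/a_n$,
\begin{align*}
\sum_{i=1}^nD_i=\frac{\log n}{a_n\sqrt{m_n}}\;S_n\,(f_n-K_h*f).
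\end{align*}
Thus $S_n\nsup{f_n-K_h*f}\le Ba_n\sqrt{m_n}$ for large $n$. With $S_n\to1$ and
\eqref{eq:bias}, this proves the bound on $f_n-f$, and hence the whole lemma for
standard SAIS.

\paragraph{The subsampled estimate}
Condition on $\F_{n-1}$ and $X_n$, which fixes $\mathbb P_n$ and $f_n$. The
functions
\begin{align*}
D_i^*(x)=\frac{b_n}{1+\nsup{f_n}}\,\kappa_{\mathbb P_n}(x,X^*_{n,i}),
\qquad i=1,\dots,\ell_n,
\end{align*}
are then independent and centered. Since $b_n\to0$, they are bounded by $1$ and
$n$-Lipschitz beyond a nonrandom threshold. By \eqref{eq:kappa} with
$\mu=\nu=\mathbb P_n$, their variance is at most $\rho(x)\log(n)/\ell_n$, where
$\rho=2Uf_n/(1+\nsup{f_n})^2$ has supremum and integral at most $2U$. Their sum is
\begin{align*}
\sum_{i=1}^{\ell_n}D_i^*=\frac{\log n}{b_n(1+\nsup{f_n})}\,(f_n^\circ-f_n).
\end{align*}
Apply Lemma \ref{lem:max} conditionally, with $N=\ell_n$ and $A=2U$, then take
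expectations and use the Borel--Cantelli lemma. For a constant $B'$, almost surely
for large $n$,
\begin{align*}
\nsup{f_n^\circ-f_n}\le B'b_n\big(1+\nsup{f_n}\big)
\le B'b_n\big(1+\nsup f+\nsup{f_n-f}\big).
\end{align*}
Therefore $\nsup{f_n^\circ-f}=O(b_n+\nsup{f_n-f})=O(r_n\sqrt{m_n})$, because
$a_n\le b_n\to0$.\qed

\subsection{Proof of Theorem \ref{th:clt}}\label{sec:p3}

We use the following case of \citet[Corollary 3.1]{hall}.

\begin{theorem}\label{th:hall}
Let $(Y_i)_{i\ge1}$ be square integrable martingale differences for $(\F_i)$, and
let $\sigma^2\ge0$ be a constant. Suppose that, in probability and for every
$\varepsilon>0$,
\begin{align*}
\frac1n\sum_{i=1}^n\E[Y_i^2\mid\F_{i-1}]\to\sigma^2,\qquad
\frac1n\sum_{i=1}^n\E[Y_i^2\ind_{\{Y_i^2>\varepsilon n\}}\mid\F_{i-1}]\to0 .
\end{align*}
Then $n^{-1/2}\sum_{i=1}^nY_i\leadsto\mathcal N(0,\sigma^2)$.
\end{theorem}

As $f\le cq_0$, we have $\int g^2f<\infty$. Subtracting a constant from $g$, we
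may assume that $\int gf=0$. By \eqref{eq:m} and \eqref{eq:is}, the variables
$Y_i=W_ig(X_i)$ are square integrable martingale differences. When $S_n>0$, the
quantity under study equals $S_n^{-1}n^{-1/2}\sum_{i\le n}Y_i$. Since $S_n\to1$,
it suffices to check the two conditions of Theorem \ref{th:hall} with
$\sigma^2=\int g^2f$. We show that both hold almost surely.

By Theorem \ref{th:rate}, $f^2/q_{i-1}\to f$ at every point (both sides vanish
where $f=0$), and $f^2/q_{i-1}\le m_\infty q_0$ by \eqref{eq:m}. In view of
\eqref{eq:bounded}, dominated convergence gives
\begin{align*}
\E[Y_i^2\mid\F_{i-1}]=\int g^2\frac{f^2}{q_{i-1}}\longrightarrow\int g^2f,
\end{align*}
and the first condition follows by averaging. Next, \eqref{eq:m} shows that for
all $i\le n$,
\begin{align*}
\E[Y_i^2\ind_{\{Y_i^2>\varepsilon n\}}\mid\F_{i-1}]
\le m_\infty\int g^2q_0\,\ind_{\{m_\infty g^2>\varepsilon n\lambda_n\}} .
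\end{align*}
The right-hand side does not depend on $i$. It tends to $0$ by dominated
convergence, because $n\lambda_n\to\infty$ by \eqref{eq:seq}.\qed

\section{A maximal inequality for martingale fields}\label{sec:max}

This section is independent of the previous ones.

\begin{lemma}\label{lem:max}
For every $A>0$ there is a constant $B=B(A,d)$ with the following property. Let
$n\ge2$ and $1\le N\le n$. Let $D_1,\dots,D_N$ be random $n$-Lipschitz functions
from $\R^d$ to $[-1,1]$, adapted to a filtration $(\mathcal G_i)_{0\le i\le N}$.
Suppose that, for all $i$ and $x$,
\begin{align*}
\E[D_i(x)\mid\mathcal G_{i-1}]=0,\qquad
\E[D_i(x)^2\mid\mathcal G_{i-1}]\le\frac{\log n}{N}\,\rho(x),
\end{align*}
where $\rho$ is nonrandom, $0\le\rho\le A$ and $\int\rho\le A$. Then
$Z=D_1+\dots+D_N$ satisfies
\begin{align*}
\mathbb P\big(\nsup Z>B\log n\big)\le n^{-3}.
\end{align*}
\end{lemma}

\begin{proof}
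Since $e^u\le1+u+u^2$ for $|u|\le1$, we have
$\E[e^{\pm D_i(x)}\mid\mathcal G_{i-1}]\le n^{\rho(x)/N}$. Successive conditioning
gives $\E\cosh Z(x)\le n^{\rho(x)}$. Let $J=\int(\cosh Z-1)$, whose integrand is
nonnegative. By Tonelli's theorem and the inequality $e^u-1\le ue^u$,
\begin{align*}
\E J\le\int(n^{\rho}-1)\le n^A\log(n)\int\rho\le An^{A+1}.
\end{align*}
Let $t>0$. The function $Z$ is $n^2$-Lipschitz, so if $\nsup Z>t+1$, then
$|Z|\ge t$ on some ball of radius $n^{-2}$. In that case
$J\ge\omega_dn^{-2d}(\cosh t-1)$, where $\omega_d$ is the volume of the unit ball.
By Markov's inequality,
\begin{align*}
\mathbb P\big(\nsup Z>t+1\big)\le\frac{An^{A+1+2d}}{\omega_d(\cosh t-1)} .
\end{align*}
Take $t=B\log n-1$. If $B$ is large enough in terms of $A$ and $d$, the right-hand
side is at most $n^{-3}$ for all $n\ge2$.
\end{proof}

\end{document}
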